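\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\MA}{M\!A}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Prescribed curvature by an area count]{Surfaces of prescribed curvature in (2+1)-Minkowski space by an area count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bonsante and Seppi that the Minkowski problem has a unique solution in every domain of dependence of $\R^{2,1}$ lying in a future cone. The main step, that the solution is an entire graph, is reduced to counting disjoint discs whose gradient images must fit into a disc of fixed size.

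We then use the same count to recover, with explicit constants, their characterization by the Zygmund class of the constant curvature surfaces with bounded principal curvatures. Their foliation theorem follows from the comparison principle. The proofs use no laminations, earthquakes or Fuchsian groups, and no barrier other than the hyperboloid.
\end{abstract}

\maketitle

\section{Introduction}

In Euclidean space a closed convex surface is determined, up to a translation, by its Gaussian curvature regarded as a function of the normal. For spacelike surfaces in Minkowski space $\R^{2,1}$ the normals range over the hyperbolic plane, which is not compact. The corresponding statement then fails even for constant curvature, as the examples of Hano and Nomizu \cite{HN} show. What is missing is a condition at infinity.

This condition is best expressed through the support function. By a \emph{spacelike entire graph} we always mean the graph $S$ of a convex $C^1$ function $f:\R^2\to\R$ with $|Df|<1$. Its \emph{support function} is the Legendre transform $u$ of $f$, considered on the closure of the unit disc $\D$. Throughout the paper we put
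\[
w(z)=\sqrt{1-|z|^2}\,.
\]
The surface has \emph{curvature function} $\psi$, that is, curvature $-\psi(z)$ at the point with normal parallel to $(z,1)$, when
\begin{equation}\label{MA}\tag{MA}
\det D^2u=\frac{1}{\psi\, w^{4}}\qquad\text{on }\D\,.
\end{equation}
If $\psi$ is not smooth, this is understood in the sense of Aleksandrov. We say that $u$ \emph{extends} a function $\varphi$ on the circle when
\begin{equation}\label{BC}\tag{BC}
\liminf_{z\to\xi}u(z)=\varphi(\xi)\qquad\text{for all }\xi\in\partial\D\,.
\end{equation}
The Minkowski problem asks to recover $S$ from $\psi$ and $\varphi$. Solving \eqref{MA} and \eqref{BC} is only part of it, since one must also exclude that the graph dual to $u$ contains lightlike rays.

Li \cite{Li} treated smooth $\varphi$, and Guan, Jian and Schoen \cite{GJS} Lipschitz $\varphi$. Barbot, B\'eguin and Zeghib \cite{BBZ} treated surfaces invariant under an affine deformation of a cocompact Fuchsian group. Bonsante and Seppi \cite{BS} then obtained the four theorems below, of which the present paper gives simpler proofs.

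A continuous function $\varphi$ on $\partial\D$, written in terms of the angle, is in the \emph{Zygmund class} if for some $\Lambda$ and all $\theta,t\in\R$
\begin{equation}\label{zyg}
|\varphi(\theta+t)+\varphi(\theta-t)-2\varphi(\theta)|\leq\Lambda|t|\,.
\end{equation}

\begin{theorem}\label{thm1}
A continuous function $\varphi:\partial\D\to\R$ is in the Zygmund class exactly when it is extended by the support function of a spacelike entire graph whose principal curvatures have a positive lower bound.
\end{theorem}

\begin{theorem}\label{thm2}
Given $\varphi$ in the Zygmund class and $K<0$, exactly one spacelike entire graph of constant curvature $K$ has a support function extending $\varphi$. It is complete and its principal curvatures are bounded.
\end{theorem}

Both rest on the main theorem, which solves the Minkowski problem.

\begin{theorem}\label{thm3}
Suppose that $\varphi:\partial\D\to\R$ is bounded and lower semicontinuous, and that $\psi:\D\to[a,b]$ is a Borel function, with $0<a\leq b<\infty$. Exactly one spacelike entire graph has curvature function $\psi$ and a support function extending $\varphi$. It is smooth if $\psi$ is smooth.
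\end{theorem}

\begin{theorem}\label{thm4}
Every domain of dependence lying in the future cone of a point is foliated by spacelike entire graphs of constant curvature $K$, one for each $K\in(-\infty,0)$.
\end{theorem}

In \cite{BS} the solution is a limit of the equivariant surfaces of \cite{BBZ}, reached by approximating measured laminations. It is shown to be entire by comparison with surfaces invariant under a parabolic group. Bonsante, Seppi and Smillie \cite{BSS} later allowed $\varphi$ to take the value $+\infty$. They approximate by Dirichlet problems instead, and their barrier is a surface built from harmonic maps.

Nie and Seppi \cite{NS} carried the result to affine differential geometry, where entireness is treated as a statement about infinite slope of $u$ at the boundary \cite[\S 8.2]{NS}. The work closest to ours is the recent paper of Nie \cite{Nie}. He proves infinite slope in a general setting by a blow-up: if the slope were finite, the dilations of $u$ would converge to a homogeneous function, whose Monge--Amp\`ere measure vanishes, while their own measures do not tend to zero.

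\subsection*{Ingredients in the proofs}

The central statement is Lemma \ref{count}: a solution with $0\leq u\leq M$ has boundary values larger than an explicit positive constant. Indeed, if $u(\xi)$ is very small, convexity bounds the gradient by $4M$ on a long chain of disjoint discs approaching $\xi$. Each disc carries a definite amount of Monge--Amp\`ere mass, and the total cannot exceed the area of a disc of radius $4M$.

The qualitative conclusion, $u(\xi)>0$, is known. It is essentially the case $n=2$, $d=0$, $\alpha=-2$ of \cite[Theorem A(1)]{Nie}, and we exploit the same invariance under dilation. The comparison of mass with the area of a gradient image goes back to Aleksandrov. What the count contributes is a proof with no limit and no auxiliary solution, using only the definition of the Monge--Amp\`ere measure, and a bound which is uniform in $u$.

Existence and uniqueness take a few lines once solutions are compared directly with the hyperboloids $\ell-cw$, for $\ell$ affine. The resulting inequality \eqref{CT}, and its use for uniqueness, come from \cite{BS}. The idea of approximating by Dirichlet problems is that of \cite{BSS}. We claim no novelty for deriving the foliation from the comparison principle; see \cite{BSS,NS} for more general foliation results.

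The uniformity in Lemma \ref{count} is what shortens Theorems \ref{thm1} and \ref{thm2}. Their proof in \cite{BS} combines the theory of infinitesimal earthquakes \cite{GHL}, estimates of the Thurston norm and a compactness argument. Here a classical smoothing of Zygmund functions (compare \cite{Zyg}) shows that $\varphi$ is uniformly bounded, modulo affine functions, in all Lorentz frames. This condition is a variant of the finite width of Diaf \cite{Diaf}, who proved its equivalence with the Zygmund condition by means of cross-ratios and laminations. Lemma \ref{count} and a maximum principle in the style of Pogorelov \cite{Pog} then bound the principal curvatures. The converse follows by looking at two chords through one point.

Besides elementary convexity and surface theory, the proofs of the four theorems quote only the textbook facts listed in Subsection \ref{subsecMA}. These concern Dirichlet problems with continuous data and finite mass, or interior behaviour.

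\subsection*{Discussion and limitations}

We do not reprove the extension of \cite{BSS} to infinite boundary values. Our constants are far from optimal. The count is special to surfaces: in $\R^{n,1}$ the ball at scale $t$ has mass of order $t^{n/2-1}$, which is summable along the chain when $n\geq 3$. This agrees with the failure of the constant curvature problem in $\R^{3,1}$ found in \cite{BF}.

\subsection*{Organization of the paper}

Section \ref{secprel} fixes the dictionary between surfaces and convex functions. Theorem \ref{thm3} is proved in Section \ref{secmink}, Theorem \ref{thm4} in Section \ref{secfol}, and Theorems \ref{thm1} and \ref{thm2} in Section \ref{seczyg}.

\section{Preliminaries}\label{secprel}

\subsection{Convex graphs and support functions}\label{subsecsupp}

The Minkowski product on $\R^2\times\R$ is $\langle(p,s),(p',s')\rangle=p\cdot p'-ss'$. We use the following standard convex analysis \cite[\S\S 7, 12, 23, 25]{Rock}.

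A convex function $u:\D\to\R$ is always extended to $\overline\D$ by its lower limit, as in \eqref{BC}. The extension is convex and lower semicontinuous, it is the supremum of the affine functions below it, and $u(\xi)=\lim_{r\to1}u(r\xi)$. Conversely, a lower semicontinuous convex function on $\overline\D$ which is finite on $\D$ is the extension of its restriction to $\D$.

Let $S$ be the graph of a convex $1$-Lipschitz function $f$ on $\R^2$. For future causal vectors $x$, and for $z\in\overline\D$, set
\[
U(x)=\sup_{X\in S}\langle X,x\rangle\,,\qquad u(z)=U(z,1)=\sup_{p\in\R^2}\,(p\cdot z-f(p))\,.
\]
Every bounded convex function $u$ on $\D$ arises from exactly one $f$, namely
\begin{equation}\label{legendre}
f(p)=u^*(p)=\max_{z\in\overline\D}\,(p\cdot z-u(z))\,,
\end{equation}
and the subgradients of $f$ at $p$ are the points where this maximum is attained. Hence \emph{$S$ is a spacelike entire graph if and only if, for every $p$, the maximum is attained at a single point and that point lies in $\D$.}

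Suppose that $f$ is $C^2$, with $D^2f>0$ and $|Df|<1$. Then $Df$ is a diffeomorphism onto an open set $\Omega\subseteq\D$, with inverse $Du$. If $u$ is finite on $\D$, it has a subgradient at each point, so $\Omega=\D$. The surface and its future unit normal are parametrized over $\Omega$ by
\[
X=(Du,\ z\cdot Du-u)\,,\qquad N=(z,1)/w\,.
\]
Writing $\iota(v)=(v,z\cdot v)$, one has $dX=\iota\circ D^2u$ and $dN=\iota\circ D^2(-w)$. So the reciprocals of the principal curvatures are the eigenvalues of $D^2u$ relative to $D^2(-w)$. Since
\[
\det D^2(-w)=w^{-4}\,,
\]
and the curvature is minus the product of the principal curvatures, this gives \eqref{MA}.

\subsection{Domains of dependence}

Let $\varphi:\partial\D\to\R$ be bounded and lower semicontinuous. Its \emph{convex envelope} is the lower semicontinuous convex function on $\overline\D$ given by
\[
h=\sup\{\ell:\ \ell\text{ affine},\ \ell\leq\varphi\text{ on }\partial\D\}\,.
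\]
It lies between $\inf\varphi$ and $\sup\varphi$. It equals $\varphi$ on $\partial\D$, because for $m<\varphi(\xi)$ the function $m-n(1-z\cdot\xi)$ is admissible when $n$ is large. A convex function $u$ with $u\leq\varphi$ on $\partial\D$ satisfies $u\leq h$, since its affine minorants are admissible.

The \emph{domain of dependence} $D_\varphi$ is the intersection of the futures of the lightlike planes $\langle X,(\xi,1)\rangle=\varphi(\xi)$, for $\xi\in\partial\D$. Equivalently,
\[
D_\varphi=\{(p,s):s>h^*(p)\}\,.
\]
The domains of dependence lying in a future cone are exactly those of this form.

\subsection{Monge--Amp\`ere equations}\label{subsecMA}

For a convex function $u$ on $\D$ and a Borel set $E$, let $\MA_u(E)$ be the area of the set of subgradients of $u$ at points of $E$. This defines a Borel measure. It is unchanged by adding an affine function to $u$, and equals $\det D^2u\,dz$ if $u$ is $C^2$. The equation $\det D^2u=g$ means $\MA_u=g\,dz$. We need four facts.

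\begin{enumerate}
\item[(F1)] \emph{Dirichlet problem} \cite[Theorem 1.6.2]{Gut}. Given a finite measure $\nu$ on $\D$ and a continuous function on $\partial\D$, there is a convex $u\in C^0(\overline\D)$ with these boundary values and $\MA_u=\nu$.

\item[(F2)] \emph{Comparison.} If $u,v$ are convex on $\D$, with $\MA_u\leq \MA_v$ and $\liminf_{|z|\to1}(u-v)\geq0$, then $u\geq v$. This is \cite[Theorem 1.4.6]{Gut} applied to the discs $|z|\leq r$, with $r\to1$.

\item[(F3)] \emph{Stability} \cite[Lemma 1.2.3]{Gut}. If convex functions $u_n$ converge locally uniformly to $u$, then $\MA_{u_n}\to \MA_u$ weakly.

\item[(F4)] \emph{Interior regularity in the plane} \cite[Remark 3.2, Theorem 3.1]{TW}. If $\det D^2u=g$, with $g$ locally bounded between positive constants, then $u$ is strictly convex. If moreover $g$ is smooth, so is $u$.
\end{enumerate}

\section{Solution of the Minkowski problem}\label{secmink}

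In this section we prove Theorem \ref{thm3} in the following more precise form.

\begin{theorem}\label{thmmink}
Let $\varphi$ and $\psi$ be as in Theorem \ref{thm3}, and let $h$ be the convex envelope of $\varphi$. Exactly one convex function $u$ satisfies \eqref{MA} and \eqref{BC}. It obeys
\begin{equation}\label{CT}\tag{CT}
h-\frac{w}{\sqrt a}\leq u\leq h\,,
\end{equation}
and it is the support function of a spacelike entire graph, which is smooth if $\psi$ is.
\end{theorem}

In geometric terms, \eqref{CT} places the surface between $\partial D_\varphi$ and the level set $1/\sqrt a$ of the cosmological time, whose support function is $h-w/\sqrt a$.

\subsection{Existence}

We begin with the comparison with hyperboloids.

\begin{lemma}\label{hyperboloid}
Let $u$ be convex with $\MA_u\leq c^2w^{-4}dz$, where $c>0$. If $\ell$ is affine and $\ell\leq u$ on $\partial\D$, then $u\geq\ell-cw$.
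\end{lemma}

\begin{proof}
The function $v=\ell-cw$ has $\MA_v=c^2w^{-4}dz$. The difference $u-v$ is lower semicontinuous on $\overline\D$ and nonnegative on $\partial\D$, so (F2) applies.
\end{proof}

Let $\ell_1,\ell_2,\dots$ be the affine functions with rational coefficients which lie below $\varphi$ on $\partial\D$, so that $h=\sup_j\ell_j$. By (F1) there is a convex $u_n\in C^0(\overline\D)$ with
\[
\det D^2u_n=\min\{n,\ \psi^{-1}w^{-4}\}\quad\text{on }\D\,,\qquad u_n=\max_{j\leq n}\ell_j\quad\text{on }\partial\D\,.
\]
By Lemma \ref{hyperboloid}, and since $u_n\leq\varphi$ on $\partial\D$,
\[
\max_{j\leq n}\ell_j-\frac{w}{\sqrt a}\leq u_n\leq h\,.
\]
The $u_n$ are thus convex and uniformly bounded, and a subsequence converges locally uniformly. The limit $u$ solves \eqref{MA} by (F3). It satisfies \eqref{CT}, and therefore \eqref{BC}.

\subsection{Uniqueness}

Any solution of \eqref{MA} and \eqref{BC} lies below $h$, and by Lemma \ref{hyperboloid} it lies above every $\ell_j-w/\sqrt a$. So it satisfies \eqref{CT}. Two solutions therefore differ by at most $w/\sqrt a$, which tends to zero at $\partial\D$. By (F2) they coincide.

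\subsection{Absence of lightlike rays}

Here is the area count.

\begin{lemma}\label{count}
Let $M,c>0$, and let $u$ be convex on $\D$ with $0\leq u\leq M$ and $\MA_u\geq c^2w^{-4}dz$. Then
\[
u(\xi)>3^{-576M^2/c^2}M\qquad\text{for every }\xi\in\partial\D\,.
\]
\end{lemma}

\begin{proof}
Suppose that $u(\xi)\leq3^{-n}M$ for an integer $n\geq0$. For $t=1,3^{-1},\dots,3^{-n}$, let $B_t$ and $B_t'$ be the open discs with centre $(1-t)\xi$ and radii $t$ and $t/2$.

The points of $B_t$ have the form $(1-t)\xi+tz$ with $z\in\D$, so convexity gives
\[
0\leq u\leq u(\xi)+tM\leq 2tM\qquad\text{on }B_t\,.
\]
Starting from a point of $B'_t$ one can move a distance $t/2$ in any direction without leaving $B_t$. Hence every subgradient of $u$ on $B_t'$ has norm at most $4M$.

On $B_t'$ we have $t/2<|z-\xi|<3t/2$. So the $n+1$ discs $B_t'$ are disjoint, and on each of them $w^2\leq2|z-\xi|<3t$. It follows that
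\[
\pi(4M)^2\ \geq\ \MA_u\Big(\bigcup_tB_t'\Big)\ \geq\ \sum_t\frac{c^2}{9t^2}\cdot\frac{\pi t^2}{4}\ =\ (n+1)\,\frac{\pi c^2}{36}\,.
\]
This is false for $n=\lfloor576M^2/c^2\rfloor$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmmink}]
Let $u$ be the solution and fix $p\in\R^2$. The function $u(z)-p\cdot z+u^*(p)$ is bounded and nonnegative, and its zeros are the points where the maximum in \eqref{legendre} is attained. By Lemma \ref{count} with $c=1/\sqrt b$, it has no zero on $\partial\D$. By the strict convexity in (F4), it has only one in $\D$. So the graph of $u^*$ is a spacelike entire graph.

If $\psi$ is smooth, then $u$ is smooth by (F4), and $D^2u>0$. Hence $Du^*=(Du)^{-1}$ is smooth as well.
\end{proof}

Since a convex graph is determined by its support function, Theorem \ref{thm3} follows.

\section{The foliation by surfaces of constant curvature}\label{secfol}

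Fix a bounded lower semicontinuous $\varphi$. For $t>0$ let $u_t$ be the solution of $\det D^2u_t=t^2w^{-4}$ which extends $\varphi$. The graph of $f_t=u_t^*$ is a smooth spacelike entire graph of curvature $-1/t^2$. Theorem \ref{thm4} is the following statement.

\begin{theorem}
The map $(p,t)\mapsto(p,f_t(p))$ is a homeomorphism from $\R^2\times(0,\infty)$ onto $D_\varphi$.
\end{theorem}

\begin{proof}
Let $0<s<t$. By \eqref{CT}, $u_t-u_s$ tends to zero at $\partial\D$. Since $\sqrt{\det}$ is superadditive on positive definite $2\times2$ matrices, $\det D^2(u_s-(t-s)w)\geq t^2w^{-4}$. Three applications of (F2) give
\[
u_s-(t-s)w\leq u_t\leq u_s\,,\qquad u_t\leq\sup\varphi-tw\,.
\]
Moreover $u_t<u_s$ on $\D$, because at a point of equality we would have $D^2u_s\geq D^2u_t$ and hence $s\geq t$.

Now take Legendre transforms of these inequalities and of \eqref{CT}. Recalling that the maximum defining $f_s(p)$ is attained in $\D$, we get
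\[
f_s<f_t\leq f_s+(t-s)\,,\qquad h^*\leq f_t\leq h^*+t\,,\qquad f_t\geq-u_t(0)\geq t-\sup\varphi\,.
\]
So $t\mapsto f_t(p)$ increases strictly and continuously from $h^*(p)$ to $+\infty$. The map in the statement is thus a bijection. It is Lipschitz in each variable, hence continuous, and it is a homeomorphism by invariance of domain.
\end{proof}

\section{Surfaces with bounded principal curvatures}\label{seczyg}

Theorems \ref{thm1} and \ref{thm2} will be deduced from a single statement.

\begin{theorem}\label{thmequiv}
For a bounded lower semicontinuous function $\varphi$ on $\partial\D$, the conditions below are equivalent.
\begin{itemize}
\item[i)] $\varphi$ is in the Zygmund class.
\item[ii)] There is $M$ such that, for every $z_0\in\D$, some affine function $\ell$ satisfies
\[
|\varphi(\xi)-\ell(\xi)|\leq M\,\frac{1-z_0\cdot\xi}{w(z_0)}\qquad\text{for all }\xi\in\partial\D\,.
\]
\item[iii)] For every $K<0$, the leaf of curvature $K$ in $D_\varphi$ is complete, and its principal curvatures lie between two positive constants.
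\item[iv)] $\varphi$ is extended by the support function of a $C^2$ spacelike entire graph whose principal curvatures have a positive lower bound.
\end{itemize}
\end{theorem}

The implication iii)$\Rightarrow$iv) is trivial. The next three subsections close the cycle.

\subsection{Zygmund functions are bounded in every frame}\label{subsec12}

We prove i)$\Rightarrow$ii), with $M=21\Lambda$ for $\Lambda$ as in \eqref{zyg}. After a rotation, $z_0=(r,0)$ with $r\geq0$. Put $\delta=w(z_0)$ and
\[
\varphi_\delta(\theta)=\frac1{\delta^2}\int_{-\delta}^{\delta}(\delta-|t|)\,\varphi(\theta+t)\,dt\,.
\]
Then $\delta^2\varphi_\delta''(\theta)=\varphi(\theta+\delta)+\varphi(\theta-\delta)-2\varphi(\theta)$, and \eqref{zyg} gives
\[
|\varphi-\varphi_\delta|\leq\frac{\Lambda\delta}{6}\,,\qquad|\varphi_\delta''|\leq\frac\Lambda\delta\,,\qquad|\varphi_\delta'|\leq\frac{\pi\Lambda}{\delta}\,.
\]
The last bound holds because $\varphi_\delta$ is periodic, so that $\varphi_\delta'$ has a zero.

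Let $\ell$ be the affine function whose restriction to the circle is $\varphi_\delta(0)+\varphi_\delta'(0)\sin\theta$. The difference $\varphi_\delta-\ell$ vanishes with its derivative at $\theta=0$, and its second derivative is at most $(1+\pi)\Lambda/\delta$ in absolute value. For $|\theta|\leq\pi$ we have
\[
1-r\cos\theta\geq1-r\geq\frac{\delta^2}{2}\,,\qquad1-r\cos\theta\geq\frac{1-\cos\theta}{2}\geq\frac{\theta^2}{\pi^2}\,.
\]
Therefore
\[
|\varphi-\ell|\leq\frac\Lambda\delta\Big(\frac{\delta^2}{6}+\frac{1+\pi}{2}\,\theta^2\Big)\leq21\Lambda\,\frac{1-r\cos\theta}{\delta}\,.
\]

\subsection{The curvature estimate}\label{subsec23}

To prove ii)$\Rightarrow$iii) we need one maximum principle. It is carried out in the classical coordinates which turn the Gauss equation into the sinh-Gordon equation.

\begin{prop}\label{pogorelov}
Let $u$ be a bounded convex solution of $\det D^2u=w^{-4}$, and let $\ell$ be affine with $\ell<u$ on $\partial\D$. Wherever $F=(\ell-u)/w$ is positive, the principal curvatures of the surface with support function $u$ are at least $\tanh(F^2/4)$.
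\end{prop}

\begin{proof}
The set $E=\{u\leq\ell\}$ is a compact subset of $\D$, and $0\leq F\leq1$ on $E$ by Lemma \ref{hyperboloid}. Write the principal curvatures as $\kappa_1=\tanh\omega$ and $\kappa_2=\coth\omega$, where $\omega$ is continuous with values in $(0,+\infty]$. If the claim fails, $F^2-4\omega$ has a positive maximum on $E$. There $F>0$ and $\omega<\infty$, so the maximum is at an interior point of $E$ which is not umbilical.

Near this point take coordinates $(x,y)$ along the lines of curvature, so that $N_x=\kappa_1X_x$ and $N_y=\kappa_2X_y$. The Codazzi equations are
\[
(\log|X_x|)_y=\frac{(\kappa_1)_y}{\kappa_2-\kappa_1}=(\log\cosh\omega)_y\,,\qquad(\log|X_y|)_x=\frac{(\kappa_2)_x}{\kappa_1-\kappa_2}=(\log\sinh\omega)_x\,.
\]
After reparametrizing $x$ and $y$ separately, the metric is therefore $\cosh^2\!\omega\,dx^2+\sinh^2\!\omega\,dy^2$. With $\Delta=\partial_x^2+\partial_y^2$, the fact that its curvature is $-1$ reads
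\[
2\Delta\omega=\sinh2\omega\,.
\]
The vectors $N_x$ and $N_y$ are orthogonal, of lengths $\sinh\omega$ and $\cosh\omega$. Hence
\[
\langle\Delta N,N_x\rangle=\tfrac12\big(|N_x|^2-|N_y|^2\big)_x=0\,,
\]
and likewise $\langle\Delta N,N_y\rangle=0$, while $\langle\Delta N,N\rangle=-\cosh2\omega$. Thus $\Delta N=(\cosh2\omega)\,N$.

Write $\ell(z)=\langle q,(z,1)\rangle$. Then $F=\langle q-X,N\rangle$ and $dF=\langle q-X,dN\rangle$, so
\[
\Delta F=\langle q-X,\Delta N\rangle-\langle X_x,N_x\rangle-\langle X_y,N_y\rangle=F\cosh2\omega-\sinh2\omega\,.
\]
At the maximum point, where $F^2>4\omega$ and $0<F\leq1$, we obtain
\begin{align*}
0\geq\Delta(F^2-4\omega)&\geq2F^2\cosh2\omega-2F\sinh2\omega-2\sinh2\omega\\
&>4\,(2\omega\cosh2\omega-\sinh2\omega)>0\,,
\end{align*}
which is absurd.
\end{proof}

Assume now ii). A dilation preserves this condition up to changing $M$, so it suffices to consider the leaf $S$ of curvature $-1$. Let $P\in S$ have normal $x_0=(z_0,1)/w(z_0)$, and write the corresponding $\ell$ as $\langle q,(z,1)\rangle$. By homogeneity, the inequality in ii) says that
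\[
|U(\eta)-\langle q,\eta\rangle|\leq-M\langle x_0,\eta\rangle\qquad\text{for all future lightlike }\eta\,.
\]
In this form it is invariant under time-preserving isometries. Applying one of them, we may suppose that $q=0$ and $x_0=(0,0,1)$. Then $|\varphi|\leq M$, and $-M-1\leq u\leq M$ by \eqref{CT}.

Next translate $P$ to the origin. The support function becomes $v(z)=u(z)-u(0)-Du(0)\cdot z$, which vanishes at $0$ and satisfies
\[
0\leq v(z)\leq v(z)+v(-z)=u(z)+u(-z)-2u(0)\leq4M+2\,.
\]
By Lemma \ref{count}, $v>\varepsilon$ on $\partial\D$, where $\varepsilon=3^{-576(4M+2)^2}(4M+2)$. Apply Proposition \ref{pogorelov} to $v$ and the constant function $\varepsilon$, at $z=0$. It shows that the principal curvatures at $P$ are at least $\tanh(\varepsilon^2/4)$.

This bound does not depend on $P$. As the product of the principal curvatures is $1$, they are also bounded above. The Gauss map is then a bi-Lipschitz diffeomorphism onto $\Hyp^2$, so $S$ is complete.

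\subsection{A lower curvature bound implies the Zygmund condition}\label{subsec41}

The implication iv)$\Rightarrow$i) holds without assuming anything about the boundary values.

\begin{prop}\label{chords}
If a $C^2$ spacelike entire graph has principal curvatures at least $1/R>0$, then its support function $u$ is bounded, and $\varphi=u|_{\partial\D}$ is in the Zygmund class.
\end{prop}

\begin{proof}
By Subsection \ref{subsecsupp}, $0<D^2u\leq R\,D^2(-w)$ on $\Omega=Df(\R^2)$. Suppose that a segment starting in $\Omega$ first left it at a point $z_1\in\D$. Then $Du$ would be Lipschitz along the segment and would tend to some $p$ with $Df(p)=z_1$, a contradiction. So $\Omega=\D$, and both $u$ and $-u-Rw$ are convex on $\D$.

In particular $u$ is bounded. The radial limits of these two convex functions are $\varphi$ and $-\varphi$. Both are lower semicontinuous, so $\varphi$ is continuous. If $z=(1-\lambda)\xi+\lambda\xi'$ lies on a chord with endpoints $\xi,\xi'\in\partial\D$, the two convexity inequalities give
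\[
0\leq(1-\lambda)\varphi(\xi)+\lambda\varphi(\xi')-u(z)\leq Rw(z)\,.
\]
For $0<t<\pi$ take $z=(\cos t)\,e^{i\theta}$, so that $w(z)=\sin t$. This point is the midpoint of the chord joining $e^{i(\theta+t)}$ to $e^{i(\theta-t)}$, and it also lies on the diameter through $e^{i\theta}$. Comparing the inequalities for these two chords,
\[
\big|\varphi(\theta+t)+\varphi(\theta-t)-(1+\cos t)\varphi(\theta)-(1-\cos t)\varphi(\theta+\pi)\big|\leq2R\sin t\,.
\]
Since $1-\cos t\leq t$, this gives \eqref{zyg} with $\Lambda=2R+\osc\varphi$. For $t\geq\pi$ the same bound is trivial.
\end{proof}

\subsection{Conclusion of the proofs}

Subsections \ref{subsec12}, \ref{subsec23} and \ref{subsec41} prove i)$\Rightarrow$ii), ii)$\Rightarrow$iii) and iv)$\Rightarrow$i), and with them Theorem \ref{thmequiv}. Theorem \ref{thm1} is the equivalence of i) and iv). Theorem \ref{thm2} follows from Theorem \ref{thm3} with $\psi=|K|$, together with i)$\Rightarrow$iii).

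\begin{remark}
The list in \cite[Theorem 5.1]{BS} includes one further condition: the measured lamination $\mu$ dual to $D_\varphi$ is bounded. This means that the leaves meeting any unit ball of $\Hyp^2$ have mass at most some fixed $L$. We have not needed it, but its equivalence with ii) can be read off the formula defining Mess' correspondence \cite{Mess,BB}, which is equivariant under isometries.

Identify $\Hyp^2$ with $\D$, and write the leaves as $\{z\cdot e=\tanh s\}$ with $|e|=1$ and $s\geq0$. If the base point $0$ is on no leaf of positive weight, then after subtraction of an affine function one has $h(0)=0$ and
\[
\varphi(\xi)=\int\max\{0,\ (\xi\cdot e)\cosh s-\sinh s\}\,d\mu\,.
\]
The integrand vanishes unless the leaf crosses the ray from $0$ to $\xi$. If it does so at distance $\rho$, then $\rho\geq s$ and the integrand equals $(\xi\cdot e)(1-\tanh\rho)\cosh s\leq e^{-\rho}$. So a bounded $\mu$ gives $0\leq\varphi\leq L\sum_{k\geq0}e^{-k}\leq 2L$.

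Conversely, for $s\leq1$ the mean of the integrand over the circle is at least a universal constant $c_0>0$. Under ii), the mean of $\varphi$ exceeds $h(0)$ by at most $2M$. So the leaves meeting the unit ball about $0$ have mass at most $2M/c_0$. Finally, the admissible base points are dense, and both conditions need only be checked on a dense set.
\end{remark}

\end{document}
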